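# COUNTING THE ROOTS OF A JACOBIAN IN A DISC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaluating a jacobian at the series $a+X^t$ counts its roots in a disc, and this count gives a short proof of the Abhyankar–Assi factorization theorem.

## Section 1: Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $F$ and $G$ be meromorphic curves, that is, members of $R=k((X))[Y]$. Their jacobian is $J(F,G)=F_XG_Y-F_YG_X$. The main theorem of Abhyankar and Assi [AA, (JF1)] concerns those parts of the contact tree of $FG$ which carry no branch of $G$. Under a nonvanishing condition, it attaches to each such part a factor of $J(F,G)$, and splits that factor into pieces of known degree. We shall give a new proof of this theorem in its full generality. The case $G=-X$, in which $J(F,G)=F_Y$, goes back for analytic curves to Merle [Me], Kuo–Lu [KL], Eggers [Eg] and Delgado [De].

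We know of three earlier treatments of the jacobian case. The one in [AA] computes initial coefficients by the Newton polygon theorems of [Ab], follows the multiplicities of their roots under differentiation, and ends with an induction on the tree. Assi [As] compares Newton polygons after generically deforming a root. Closest to ours is that of Kuo and Parusiński [KP, Theorems T and N, Corollary 2.7]. They work over $\mathbb C$ with $FG$ reduced, and also treat the parts of the tree shared by $F$ and $G$. They attach a rational function to each bar of the tree, and pass from its zeros and poles to the roots of the jacobian by Rouché's theorem.

Our technique is to **evaluate between the levels** at which roots separate. We substitute $Y=a+X^t$, where $a$ is a root of $F$ and $t$ lies in a gap between such levels. There every polynomial in sight behaves like a monomial in $Y-a$, and the chain rule shows that the jacobian has one root fewer than $F$ in the corresponding disc. The argument is the same for closed and open discs, and the theorem follows by subtracting one count from the other. No Newton polygon, initial polynomial, contour integral or induction on the tree is needed. The only result we quote is Newton's theorem on fractional series.

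Several ingredients are borrowed. Trees of roots come from [KL]; see [GLP, Section 3] for their description by discs. Grouping conjugate discs goes back to [Eg]. Writing the jacobian in terms of logarithmic derivatives, and estimating these along an arc, is done in [KP, Sections 3 and 4]. Reading a number of roots as a slope is standard in non-archimedean analysis [Ch]. What we contribute is the way these are combined.

Section 2 contains the count. Sections 3 and 4 recall the definitions of [AA] and express them in terms of discs. The theorem is stated and proved in Section 5.

## Section 2: Discs

Let $K=\bigcup_{n\ge1}k((X^{1/n}))$, with $X$-order $\operatorname{ord}:K\to\mathbb Q\cup\{\infty\}$. Let $R^\natural$ be the set of monic irreducible members of $R$. Degrees are always $Y$-degrees, and for $H\in R$ and $y\in K$ we write $H(y)$ for $H(X,y)$.

**Newton's Theorem** (see [Ab]) says that $K$ is algebraically closed, and that any $f\in R^\natural$ of degree $n$ has a root $a=\sum_i\alpha_iX^{i/n}$, its $n$ distinct roots being
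$$a_\omega=\sum_i\alpha_i\omega^iX^{i/n}\qquad(\omega\in k,\ \omega^n=1).$$

By a **level** we mean an element $\lambda$ of $\mathbb Q\cup\{-\infty\}$. The **closed disc** and the **open disc** of level $\lambda$ around $a\in K$ are
$$\{y\in K:\operatorname{ord}(y-a)\ge\lambda\}\quad\text{and}\quad\{y\in K:\operatorname{ord}(y-a)>\lambda\}.$$
For $\lambda=-\infty$ both are $K$. Any point of a disc can serve as its center, so two discs of the same kind and level are equal or disjoint. For $0\ne H\in R$ and $E\subset K$, let $N(H,E)$ be the number of roots of $H$ in $E$, counted with multiplicity.

**Lemma (RC).** *Let $F,G$ be nonzero members of $R$, and let $\Delta$ be a closed or open disc containing a root $a$ of $F$. Assume that $G$ has no root in $\Delta$ and that $s=\operatorname{ord}G(a)\neq0$. Then $J=J(F,G)$ is nonzero and*
$$N(J,\Delta)=N(F,\Delta)-1.$$

To prove this, write $u\equiv v$ to mean $\operatorname{ord}(u-v)>0$. For $0\ne u\in K$, differentiating the leading term gives
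$$\theta(u):=\frac Xu\,\frac{du}{dX}\equiv\operatorname{ord}u.\tag{RC1}$$

Let $H$ stand for $F$, for $G$, and, if $J\ne0$, for $J$. Let $c$ run over the finitely many roots of these polynomials. Every value $\operatorname{ord}(a-c)$ with $c\in\Delta$ exceeds every value with $c\notin\Delta$. So there are infinitely many $t\in\mathbb Q$ such that
$$\operatorname{ord}(a-c)>t\ \text{ for }c\in\Delta,\qquad\operatorname{ord}(a-c)<t\ \text{ for }c\notin\Delta.$$

For any such $t$ put $y=a+X^t$. If $c\in\Delta$, then $\operatorname{ord}(y-c)=t$ and $X^t/(y-c)\equiv1$. If $c\notin\Delta$, then $\operatorname{ord}(y-c)=\operatorname{ord}(a-c)$ and $X^t/(y-c)\equiv0$. Splitting $H$ into linear factors over $K$, we get $H(y)\neq 0$ and
$$\operatorname{ord}H(y)=N(H,\Delta)\,t+\gamma_H,\qquad\frac{X^tH_Y(y)}{H(y)}\equiv N(H,\Delta),\tag{RC2}$$
where $\gamma_H$ does not depend on $t$. In particular $\operatorname{ord}G(y)=\operatorname{ord}G(a)=s$.

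By the chain rule,
$$J(y)=\frac{dF(y)}{dX}\,G_Y(y)-\frac{dG(y)}{dX}\,F_Y(y),$$
because the terms containing $dy/dX$ cancel. Hence (RC1) and (RC2) give
$$\frac{X^{t+1}J(y)}{F(y)G(y)}=\theta(F(y))\,\frac{X^tG_Y(y)}{G(y)}-\theta(G(y))\,\frac{X^tF_Y(y)}{F(y)}\equiv-s\,N(F,\Delta).$$
The right side is a nonzero element of $k$. Therefore $J\ne0$ and
$$\operatorname{ord}J(y)=\operatorname{ord}F(y)+s-t-1.$$
This holds for infinitely many $t$. By (RC2), the coefficient of $t$ is $N(J,\Delta)$ on the left and $N(F,\Delta)-1$ on the right. This proves (RC). ∎

## Section 3: Characteristic Sequences

The numbers in the theorem are defined in [AA] by characteristic sequences. The facts we need about them are classical [Ab], and we include the proofs.

The **normalized contact** of $f,g\in R^\natural$ is
$$\operatorname{noc}(f,g)=\max\{\operatorname{ord}(a-b):f(a)=0=g(b)\}.$$
Put $e=\deg f\cdot\deg g$. The substitutions $X^{1/e}\mapsto\zeta X^{1/e}$ with $\zeta^e=1$ preserve orders, and act transitively on the roots of $f$ and on those of $g$. Hence
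$$\operatorname{noc}(f,g)=\max\{\operatorname{ord}(a-b):f(a)=0\}\quad\text{for each fixed root }b\text{ of }g.\tag{CS1}$$
It follows that $\operatorname{noc}(f,h)\ge\min(\operatorname{noc}(f,g),\operatorname{noc}(g,h))$. Thus, for every level $\lambda$, both "$\operatorname{noc}\ge\lambda$" and "$\operatorname{noc}>\lambda$" are equivalence relations on $R^\natural$.

Let $f\in R^\natural$ have degree $n$ and a root $a=\sum\alpha_iX^{i/n}$. The set $I=\{i:\alpha_i\ne0\}$ is the same for all roots. With $\min\emptyset=\infty$, put $d_1=n$ and $m_1=\min I$, and as long as $m_j<\infty$ put
$$d_{j+1}=\gcd(d_j,m_j),\qquad m_{j+1}=\min(I\setminus d_{j+1}\mathbb Z).$$
The finite numbers $m_1/n<m_2/n<\cdots$ are the **characteristic exponents** of $f$. Given a level $\lambda$, suppose that $p$ of them are $<\lambda$ and $p^*$ of them are $\le\lambda$, and put
$$D(f,\lambda)=n/d_{p+1},\qquad D^*(f,\lambda)=n/d_{p^*+1}.$$
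These two numbers are equal unless $\lambda$ is a nonintegral characteristic exponent, since $n\mid m_j$ implies $d_{j+1}=d_j$. For rational $\lambda$, the **strength** $S(f,\lambda)$ is $\lambda$ if $p=0$, and otherwise
$$S(f,\lambda)=\frac1{n^2}\Big[m_1d_1+\sum_{j=2}^p(m_j-m_{j-1})d_j+(n\lambda-m_p)d_{p+1}\Big].$$

**Lemma (CS2).** *Exactly $D(f,\lambda)$ closed discs, and exactly $D^*(f,\lambda)$ open discs, of level $\lambda$ contain a root of $f$.*

Indeed, $d_{p+1}$ is the gcd of $n$ and all $i\in I$ with $i<n\lambda$. Now $\operatorname{ord}(a_\omega-a)\ge\lambda$ means that $\omega^i=1$ for all these $i$, that is, $\omega^{d_{p+1}}=1$. So each closed disc in question contains exactly $d_{p+1}$ of the $n$ roots. For open discs use $i\le n\lambda$ and $p^*$. ∎

**Lemma (CS3).** *If $b$ is a root of $g\in R^\natural$ with $g\ne f$, then $\operatorname{ord}f(b)=nS(f,\operatorname{noc}(f,g))$.*

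To see this, first note that
$$nS(f,\lambda)=\sum_\omega\min(\lambda,\operatorname{ord}(a-a_\omega)).$$
For both sides are continuous and piecewise linear in $\lambda$, equal $n\lambda$ for $\lambda\le m_1/n$, and have left slope $d_{p+1}$ at $\lambda$, by the preceding proof. Now take $\lambda=\operatorname{noc}(f,g)$, and by (CS1) choose the root $a$ so that $\operatorname{ord}(b-a)=\lambda$. No $\operatorname{ord}(b-a_\omega)$ exceeds $\lambda$, so $\operatorname{ord}(b-a_\omega)=\min(\lambda,\operatorname{ord}(a-a_\omega))$. Summing over $\omega$ gives the assertion. ∎

## Section 4: Buds and Trees

Fix $\Phi\in R\setminus k((X))$, and call its factors in $R^\natural$ its **branches**. A **bud** of $\Phi$ is a pair $B=(\sigma,\lambda)$, where $\lambda$ is a level and the **stem** $\sigma$ is an equivalence class of branches under $\operatorname{noc}\ge\lambda$. Its **flower** $\tau(B)$ is the class in $R^\natural$, under the same relation, which contains $\sigma$. Its **primitive flower** is
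$$\tau'(B)=\{h\in R^\natural:\operatorname{noc}(h,f)=\lambda\text{ for all }f\in\sigma\}.$$
For a bud $B'=(\sigma',\lambda')$, we write $B'\ge B$ if $\lambda'\ge\lambda$ and $\tau(B')\subset\tau(B)$. In that case $\sigma'\subset\sigma$.

The **contact set** $C(\Phi)$ consists of the nonintegral characteristic exponents of the branches, together with the normalized contacts of pairs of distinct branches. The **tree** $T=T(\Phi)$ is the finite set of buds with level in $C(\Phi)\cup\{-\infty\}$. We put $\pi(T,B)=\{B'\in T:B'>B\}$. We shall also use the buds outside the tree.

For $0\ne H\in R$, the **slice** $\Omega_B(H)$ is the product, with multiplicities, of the monic irreducible factors of $H$ lying in $\tau(B)$. The **primitive slice** $\Omega'_B(H)$ is defined likewise with $\tau'(B)$.

Let $f\in\sigma$, and let $f_1,\dots,f_r$ represent the classes of $\sigma$ under $\operatorname{noc}>\lambda$; these classes are the stems of the "strict friends" of $B$ in [AA]. Put
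$$D(B)=D(f,\lambda),\qquad D'(B)=-D(B)+\sum_{i=1}^rD^*(f_i,\lambda),\qquad D''(B)=-D(B)+\sum_{g\in\sigma}\deg g.$$
We need the strength $S(G,B)$ only when $\Omega_B(G)=1$. Writing $G=G_0\prod_{j\ge1} G_j$ with $0\neq G_0\in k((X))$ and $G_j\in R^\natural$, it is then
$$S(G,B)=\operatorname{ord}G_0+\sum_{j\ge1}(\deg G_j)\,S(G_j,\operatorname{noc}(G_j,f)).$$
Each $\operatorname{noc}(G_j,f)$ is less than $\lambda$, and hence does not depend on $f\in\sigma$.

To translate these definitions, let $A_B$ be the set of roots of the members of $\sigma$. Let $U_B$ be the union of the closed discs, and $U_B^*$ the union of the open discs, of level $\lambda$ around the points of $A_B$. By (CS3),
$$\text{if }\Omega_B(G)=1\text{, then }S(G,B)=\operatorname{ord}G(a)\text{ for every }a\in A_B.\tag{BT1}$$

**Lemma (BT2).** *The set $U_B$ consists of $D(B)$ disjoint closed discs, and $U^*_B$ consists of $D(B)+D'(B)$ disjoint open discs, each of level $\lambda$ and each meeting $A_B$. For $0\ne H\in R$ we have*
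$$\deg\Omega_B(H)=N(H,U_B),\qquad\deg\Omega'_B(H)=N(H,U_B)-N(H,U_B^*).$$

Namely, let $y\in K$ have minimal polynomial $h\in R^\natural$, and let $f\in\sigma$. By (CS1), $y$ lies in a closed disc of level $\lambda$ around a root of $f$ if and only if $\operatorname{noc}(h,f)\ge\lambda$, that is, $h\in\tau(B)$. So all $f\in\sigma$ give the same closed discs.

Likewise, $y$ lies in an open disc of level $\lambda$ around a root of $f$ if and only if $\operatorname{noc}(h,f)>\lambda$. So two members of $\sigma$ give the same open discs if their contact exceeds $\lambda$, and disjoint ones otherwise.

The numbers of discs now follow from (CS2); in particular $D(B)$ and $D'(B)$ do not depend on the choices made. The degree formulas hold because $y\in U_B$ means $h\in\tau(B)$, while $y\in U_B\setminus U_B^*$ means $h\in\tau'(B)$. ∎

**Lemma (BT3).** *The set $\tau(B)\setminus\sigma$ is the disjoint union of the sets $\tau'(B')$, taken over all buds $B'\ge B$ of $\Phi$. Moreover, $D'$ vanishes on every bud outside $T$.*

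Namely, a branch lies in no primitive flower. Any other $h\in R^\natural$ lies in $\tau'(B')$ for exactly one bud $B'$: its level is the largest contact of $h$ with a branch, and its stem is the set of branches attaining that contact. If $h\in\tau(B)$, this level is at least $\lambda$, so $B'\ge B$. Conversely, if $B'\ge B$ then $h\in\tau(B')\subset\tau(B)$. This gives the first assertion.

For the second, suppose $D'(B)\ne0$. If $r\ge2$, then $\lambda=\operatorname{noc}(f_1,f_2)$. If $r=1$, then $D^*(f_1,\lambda)\ne D(f_1,\lambda)$, so $\lambda$ is a nonintegral characteristic exponent of $f_1$. Either way $B\in T$. ∎

## Section 5: Factorization of the Jacobian

The following statement contains both parts, (JF1.1) and (JF1.2), of the main theorem of [AA].

**Theorem (FJ1).** *Let $F\in R\setminus k((X))$ have no multiple factors, let $0\ne G\in R$, and let $B\in T=T(FG)$ satisfy $\Omega_B(G)=1$. Let $H$ be $F_Y$, or $(FG)_Y$, or, provided $S(G,B)\ne0$, the jacobian $J(F,G)$. Then $H\ne0$, and the following hold.*

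*(FJ1.1) For every $B'\in\{B\}\cup\pi(T,B)$ we have $\Omega_{B'}(G)=1$ and $S(G,B')=S(G,B)$, and*
$$\deg\Omega_{B'}(H)=D''(B'),\qquad\deg\Omega'_{B'}(H)=D'(B').$$

*(FJ1.2) We have*
$$\Omega_B(H)=\Omega'_B(H)\prod_{B'\in\pi(T,B)}\Omega'_{B'}(H).$$

To prove this, take $\Phi=FG$ in Section 4. By (BT2), $G$ has no root in $U_B$. So the roots of $F$ in $U_B$, and also those of $FG$, are exactly the points of $A_B$, and they are simple. Note that $F_Y=J(F,-X)$ and $(FG)_Y=J(FG,-X)$, where $-X$ has no roots and has order $1$. In view of (BT1), Lemma (RC) therefore applies to each of the three choices of $H$. It gives $H\ne0$ and
$$N(H,\Delta)=|A_B\cap\Delta|-1\quad\text{for every disc }\Delta\subset U_B\text{ which meets }A_B.\tag{$*$}$$

Let $B'\ge B$ be any bud of $FG$, whether in $T$ or not. Since $\tau(B')\subset\tau(B)$, we have $\Omega_{B'}(G)=1$ and $U_{B'}\subset U_B$. Since $A_{B'}\subset A_B$, (BT1) gives $S(G,B')=S(G,B)$. Both $U_{B'}$ and $U^*_{B'}$ meet $A_B$ exactly in $A_{B'}$. Summing $(*)$ over their discs, as counted in (BT2), we get
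$$N(H,U_{B'})=|A_{B'}|-D(B'),\qquad N(H,U^*_{B'})=|A_{B'}|-D(B')-D'(B').$$
The first number is $D''(B')$, and the difference of the two is $D'(B')$. By (BT2) this proves (FJ1.1), indeed for all buds $B'\ge B$.

Applying $(*)$ to discs so small that they contain just one point of $A_B$, we see that no member of the stem of $B$ divides $H$. Hence, by (BT3), $\Omega_B(H)$ is the product of the $\Omega'_{B'}(H)$ over all buds $B'\ge B$. For $B'\notin T$, the monic polynomial $\Omega'_{B'}(H)$ has degree $D'(B')=0$, and so equals $1$. This proves (FJ1.2), and with it the theorem. ∎

**Remark (FJ2).** For $G=1$ every bud of $T(F)$ satisfies $\Omega_B(G)=1$, so we recover the factorization of the derivative [AA, (DF1)]. In particular, the bud of level $-\infty$ has flower $R^\natural$ and empty primitive flower. Hence the monic part of $F_Y$ is the product of the $\Omega'_B(F_Y)$ over the other buds of $T(F)$.

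**Example (FJ3).** Let $F=Y^2-X^3$ and $G=Y-X^e$ with an integer $e\le1$, and let $B=(\{F\},3/2)\in T(FG)$. The roots $\pm X^{3/2}$ of $F$ lie in one closed disc and in two open discs of level $3/2$, so $D'(B)=D''(B)=1$. Also $\Omega_B(G)=1$ and $S(G,B)=e$, while
$$J(F,G)=2eX^{e-1}Y-3X^2.$$
For $e\ne0$ the root $\frac3{2e}X^{3-e}$ lies in the closed disc and in neither open disc, as the theorem predicts. For $e=0$ the jacobian has no root, so the condition $S(G,B)\ne0$ cannot be dropped.
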